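\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{mainrem}[mainthm]{Remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
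\DeclareMathOperator{\tr}{tr}

\title[The lowest cluster of exterior Landau hamiltonians]{The disc minimizes
the entire lowest cluster of the exterior Landau hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Landau hamiltonian with Dirichlet conditions outside a simply
connected planar obstacle. For every field strength, the disc minimizes each of
the infinitely many eigenvalues between the first two Landau levels among
obstacles of given area. A smooth obstacle attaining equality for a single
eigenvalue is a disc. We also show that the number of states expelled from the
lowest cluster is the integer part of the flux through the obstacle. The proofs
combine an index computation on the boundary with a symmetrization of vector
valued solutions. They yield a lower bound, in terms of the area, for the
spectral flow from Robin to Dirichlet conditions.
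\end{abstract}

\maketitle

\section*{Introduction}

A compact obstacle in a constant magnetic field splits each Landau level into a
cluster of eigenvalues. These are the energies of the edge states studied by
Hornberger and Smilansky \cite{HS}. The clusters accumulate at the Landau levels
from above under Dirichlet conditions \cite{PR}, and from below under Neumann and
Robin conditions \cite{P,GKP}. Goffeng and Schrohe \cite{GS} proposed to follow
the passage from one situation to the other by spectral flow, and to compute this
flow on the boundary of the obstacle.

In this paper we ask how the shape of the obstacle determines the height to which
the eigenvalues are pushed. The known answers for general obstacles are
asymptotic. The closest one is due to Pushnitski and Rozenblum \cite{PR}: the
rate of accumulation in a Dirichlet cluster is given by the logarithmic capacity.
We prove a sharp inequality that holds for every eigenvalue of the lowest cluster
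and every field strength.

For bounded domains, the model result is the theorem of Erd\H{o}s \cite{E} that
the disc minimizes the first magnetic Dirichlet eigenvalue. Baur \cite{Ba} found
numerically that the disc also minimizes the $n$-th eigenvalue once the flux
exceeds $n$; see \cite{LM} for the strong field limit. Without a field, the disc
almost never minimizes a higher eigenvalue \cite{Be}. In exterior domains, the
lowest Neumann eigenvalue in a weak field is compared with that of a disc in
\cite{KLS}. The exterior Dirichlet operator differs from all of these in having
no ground state. Infinitely many eigenvalues lie below each of its eigenvalues,
so there is no minimizer to rearrange.

\subsection{Setup}

We identify $\R^2$ with $\C$, fix $b>0$ and put
$$D=(D_1,D_2):=\nabla-iA,\qquad A:=\tfrac b2(-x_2,x_1),\qquad L:=-D_1^2-D_2^2 .$$
This is the complex conjugate of the convention in \cite{GS}, which does not
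affect any spectrum. The spectrum of $L$ on $L^2(\R^2)$ consists of the Landau
levels $b,3b,5b,\ldots$. We write $\cL:=\ker(L-b)$ and let $\Pi$ be the
orthogonal projection onto $\cL$. The elements of $\cL$ are the square integrable
functions $g(z)\e^{-b|z|^2/4}$ with $g$ entire.

By a \emph{smooth obstacle} we mean a compact set $K$ bounded by a smooth Jordan
curve $\Gamma$. We set
$$\Omega:=\R^2\setminus K,\qquad \Phi:=\frac{b|K|}{2\pi},$$
so $\Phi$ is the flux through $K$. The closed disc centered at $0$ with area
$|K|$ is denoted by $B$. Let $H^k_A(\Omega)$ be the Sobolev spaces defined by
$D$, and $H^1_{A,0}(\Omega)$ the closure of $C_c^\infty(\Omega)$ in
$H^1_A(\Omega)$. The Dirichlet realization $H=H_K$ of $L$ is defined by the form
$\|Du\|^2$ on $H^1_{A,0}(\Omega)$. This makes sense for any compact $K$. For a
smooth obstacle, $\Dom H=H^2_A(\Omega)\cap H^1_{A,0}(\Omega)$. We regard
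$L^2(\Omega)$ as a subspace of $L^2(\R^2)$.

By \cite{PR}, the spectrum of $H$ in $(b,3b)$ is a sequence of eigenvalues
$$3b>\lambda_1(K)\geq\lambda_2(K)\geq\cdots,\qquad \lambda_j(K)\to b,$$
listed with multiplicity. We call it the lowest cluster. For $\lambda\in(b,3b)$,
let $E_\lambda$ be the spectral projection of $H$ for $(-\infty,\lambda]$, and
define
$$\cN(\lambda):=\{f\in\cL:\ E_\lambda(f|_\Omega)=0\},\qquad
\xi(\lambda)=\xi_K(\lambda):=\dim\cN(\lambda).$$
The \emph{spectral shift} $\xi(\lambda)$ counts the states that the obstacle
pushes from the lowest Landau level past $\lambda$.

\subsection{Main results}

\begin{mainthm}\label{main}
Let $K$ be a smooth obstacle which is not a disc, and let $B$ be a disc of the
same area. Then, for every $b>0$,
$$\lambda_j(K)>\lambda_j(B)\qquad\text{for all } j\geq1 .$$
Here $\lambda_j(B)=b+2b\alpha$, where $\alpha$ is the only zero in $(0,1)$ of
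Kummer's function $\alpha\mapsto U(-\alpha,\fl\Phi+j,\Phi)$.
\end{mainthm}

\begin{mainrem}
The result of \cite{PR} mentioned above reads
$$\lim_{j\to\infty}\big(j!\,(\lambda_j(K)-b)\big)^{1/j}
=\tfrac b2\,\mathrm{Cap}(K)^2 .$$
Thus Theorem \ref{main} contains P\'olya's inequality
$|K|\leq\pi\,\mathrm{Cap}(K)^2$ as the limiting case $j\to\infty$. Conversely,
these asymptotics give the conclusion of Theorem \ref{main} only beyond an
unspecified index depending on $K$ and $b$.
\end{mainrem}

The cluster is enumerated from its top. To compare two obstacles index by index,
one must know how many states each of them pushes out of the gap altogether. This
number turns out not to depend on the shape.

\begin{mainthm}\label{flux}
For every smooth obstacle, $\xi_K(\lambda)=\fl\Phi$ for all $\lambda<3b$
sufficiently close to $3b$. Consequently,
$$\xi_K(\lambda)=\fl\Phi+\#\{j:\ \lambda_j(K)>\lambda\},\qquad b<\lambda<3b .$$
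\end{mainthm}

Theorem \ref{flux} is proved in Subsection \ref{fluxsec} and Theorem \ref{main}
in Subsection \ref{mainsec}. The next two corollaries are deduced in Section
\ref{lastsec}. The first removes all regularity assumptions.

\begin{maincor}\label{rough}
Let $K$ be a compact connected set of positive area with connected complement.
Then $\lambda_j(K)\geq\lambda_j(B)$ for all $j\geq1$ and $b>0$.
\end{maincor}

For real $\tau\in C^\infty(\Gamma)$, let $L_\tau$ be the Landau-Robin hamiltonian
defined by the form $\|Du\|^2+\int_\Gamma\tau|u|^2$ on $H^1_A(\Omega)$. Its
spectral flow through points of $(b,3b)$ is well defined by \cite{GS}.

\begin{maincor}\label{flow}
Let $K$ be a smooth obstacle and $\int_\Gamma\tau\geq0$. Let $\lambda\in(b,3b)$
lie outside the spectra of $H$ and $L_\tau$. For all large $\gamma$, the spectral
flow $\mathrm{sf}(L_{\tau+t}-\lambda)_{t\in[0,\gamma]}$ is independent of
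$\gamma$, and
$$\mathrm{sf}(L_{\tau+t}-\lambda)_{t\in[0,\gamma]}\geq
\#\{j:\ \lambda_j(B)>\lambda\}+\fl\Phi
-\Big\lceil\Phi+\frac1{2\pi}\int_\Gamma\tau\Big\rceil .$$
\end{maincor}

\begin{mainrem}
The proof rests on the fact that the spectrum of an operator
$-i\partial_\theta-\beta$ on the circle depends only on the mean of $\beta$. We
bound $\xi(\lambda)$ from below by an index of such an operator, and are then
free to choose the potential. By duality, a sufficiently good potential exists
unless there is a vector valued solution of low energy with constant length on
$\Gamma$. Such solutions can be symmetrized.

Several ingredients have antecedents. Tang and Wang \cite{TW} count Dirichlet
eigenvalues through a first order system on the boundary, satisfied by complex
derivatives of eigenfunctions, in their proof of P\'olya's inequality for simply
connected domains. That idea suggested our boundary reduction, although we use
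none of their results. Counting states by flux goes back to Aharonov and Casher
\cite{AC}. The duality between potentials and densities of mixed states is
familiar from Lieb \cite{Li}. The level set argument follows the tradition of
Talenti \cite{T} and Erd\H{o}s \cite{E}. We make no claim about higher clusters,
disconnected obstacles or higher dimensions.
\end{mainrem}

\section{The lowest Landau level in the presence of an obstacle}

This section collects the identities used throughout and relates $\xi$ to the
eigenvalues. Until Section \ref{lastsec}, $K$ is a smooth obstacle. Inner
products are linear in the first variable.

\subsection{Ladder operators and the boundary current}

Put
$$D_+:=D_1+iD_2=2\bar\partial+\tfrac b2z,\qquad
D_-:=D_1-iD_2=2\partial-\tfrac b2\bar z .$$
The formal adjoint of $D_+$ is $-D_-$, and
$$-D_-D_+=L-b,\qquad -D_+D_-=L+b,\qquad |D_+v|^2+|D_-v|^2=2|Dv|^2 .$$
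In particular $\cL$ is the kernel of $D_+$ in $L^2(\R^2)$, and
\begin{equation}\label{gap}
\|D_+u\|^2\geq2b\|(1-\Pi)u\|^2,\qquad \|D_-u\|^2\geq2b\|u\|^2,
\qquad u\in H^1_A(\R^2).
\end{equation}
If $N$ is a unit vector, viewed as a complex number, and $T=iN$, then the
derivatives in these directions satisfy
\begin{equation}\label{frame}
\bar ND_+=D_N+iD_T,\qquad ND_-=D_N-iD_T .
\end{equation}
On $\Gamma$ we let $N$ be the normal pointing into $\Omega$. The \emph{boundary
current} is the Hermitian form
$$\fj(v,w):=\int_\Gamma(-iD_Tv)\,\bar w,\qquad \fj[v]:=\fj(v,v).$$
It is bounded on $H^{1/2}(\Gamma)$, and we also apply it to traces of functions.
Since $[D_1,D_2]=-ib$,
$$2\,\mathrm{curl}\,\mathrm{Im}(\bar vDv)=|D_-v|^2-|D_+v|^2-2b|v|^2 .$$
Stokes' theorem, density and polarization give
\begin{equation}\label{green}
\langle D_+v,D_+w\rangle-\langle D_-v,D_-w\rangle+2b\langle v,w\rangle
=2\fj(v,w),\qquad v,w\in H^1_A(\Omega).
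\end{equation}
The same identity holds on $K$ with $-2\fj(v,w)$ on the right.

Given $\lambda\in(b,3b)$, we always write $\lambda=b+2b\alpha$ with
$0<\alpha<1$. We define two forms on $H^1_A(\Omega)$ by
$$\fp[v]:=\|D_-v\|^2-2b\alpha\|v\|^2,\qquad
\fq[v]:=\|D_+v\|^2+2b(1-\alpha)\|v\|^2 .$$
They satisfy
\begin{equation}\label{pq}
\fq[v]-\fp[v]=2\fj[v],\qquad
\fq[v]+\fp[v]=2\big(\|Dv\|^2-(\lambda-2b)\|v\|^2\big).
\end{equation}

\subsection{Counting eigenvalues}

\begin{lem}\label{count}
The number $\xi(\lambda)$ is finite. For $b<\lambda<\lambda'<3b$, the rank of
$E_{\lambda'}-E_\lambda$ equals $\xi(\lambda)-\xi(\lambda')$. This holds for
every compact set $K$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function which is $0$ near $K$ and $1$ outside a disc
$B'$. For $f\in\cN(\lambda)$ we have $E_\lambda(\chi f)=-E_\lambda((1-\chi)f)$
and
$$(\lambda-b)\|(1-E_\lambda)\chi f\|^2\leq\|D_+(\chi f)\|^2
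=4\|(\bar\partial\chi)f\|^2 .$$
Hence $\|f\|\leq C\|f\|_{L^2(B')}$ on $\cN(\lambda)$. The restriction
$\cL\to L^2(B')$ is compact, so $\cN(\lambda)$ has finite dimension.

For $u\in\ran E_\lambda$ we have $\|D_+u\|^2\leq2b\alpha\|u\|^2$. By
\eqref{gap}, $\|\Pi u\|^2\geq(1-\alpha)\|u\|^2$. Thus $\Pi$ maps $\ran E_\lambda$
isomorphically onto a closed subspace of $\cL$, whose orthogonal complement in
$\cL$ is $\cN(\lambda)$. The same holds at $\lambda'$, and the formula for the
rank follows.
\end{proof}

\section{Reduction to the boundary}

We now estimate the spectral shift by indices of first order operators on
$\Gamma$. This is the step that needs $\Gamma$ to be a single curve.

\subsection{An index lemma}\label{indexsec}

Let $\cA\subseteq H^{1/2}(\Gamma)$ be the space of traces of $H^1$-solutions to
$D_-a=0$ in the interior of $K$. For real $h\in C(\Gamma)$, put
$$\fj_h[w]:=\fj[w]-\int_\Gamma h|w|^2,\qquad
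\kappa=\kappa(h):=\Phi+\frac1{2\pi}\int_\Gamma h .$$

We introduce coordinates adapted to $\cA$. Let $\varphi$ be a conformal map of
$K$ onto the closed unit disc. Let $\omega$ be holomorphic in the interior of $K$
with $\mathrm{Re}\,\omega=b|z|^2/4$ on $\Gamma$. Both are smooth up to $\Gamma$.
The function $f_0:=\exp(\omega-b|z|^2/4)$ is unimodular on $\Gamma$, and
$\fj[f_0]=-\int_\Gamma A\cdot T=-2\pi\Phi$. In $K$, the kernel of $D_+$ consists
of the holomorphic multiples of $f_0$. The kernel of $D_-$ consists of the
antiholomorphic multiples of $1/\bar f_0$.

We identify a function $w$ on the unit circle with $f_0\cdot(w\circ\varphi)$ on
$\Gamma$. Then $\cA$ is the closed span of $\{\e^{ik\theta}:k\leq0\}$, and
$$\fj_h[w]=\int_0^{2\pi}\bar w\,(-i\partial_\theta-\beta)w\,\rd\theta$$
for a real continuous $\beta$ with mean $\kappa$. Choose a real periodic
$C^1$-function $\Theta$ with $\Theta'=\beta-\kappa$. In terms of Fourier
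coefficients,
\begin{equation}\label{diag}
\fj_h[\e^{i\Theta}w]=2\pi\sum_{k\in\Z}(k-\kappa)|\hat w_k|^2 .
\end{equation}

\begin{lem}\label{index}
Let $W$ be a linear subspace of $H^{1/2}(\Gamma)$ and assume $\kappa(h)\geq0$.
\begin{enumerate}
\item If $\kappa\notin\Z$ and $\fj_h\geq0$ on $W$, then the closure of $\cA+W$
has codimension at least $\fl\kappa$.
\item If $W\supseteq\cA$ and $\fj_h\leq0$ on $W$, then
$\dim(W/\cA)\leq\fl\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$, $S_+$ and $S_-$ be the Fourier projections in $H^{1/2}$ onto the
frequencies $k\geq1$, $k>\kappa$ and $k\leq\kappa$. They commute modulo compact
operators with multiplication by $C^1$-functions, as one sees by approximating
with trigonometric polynomials. The homotopy $\e^{it\Theta}$, $0\leq t\leq1$,
shows that
$$S\e^{i\Theta}:\ran S_+\to\ran S\qquad\text{and}\qquad
S_-\e^{-i\Theta}:\cA\to\ran S_-$$
are Fredholm operators of index $-\fl\kappa$.

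In case (1), $(\sum|k-\kappa||\hat w_k|^2)^{1/2}$ is an equivalent norm on
$H^{1/2}$. By \eqref{diag}, $\e^{-i\Theta}W$ is contained in the graph of a
contraction $C:\ran S_+\to\ran S_-$ for this norm. Since $S\e^{i\Theta}S_-$ is
compact, $S\e^{i\Theta}(1+C):\ran S_+\to\ran S$ is Fredholm of index
$-\fl\kappa$. Its range is closed, has codimension at least $\fl\kappa$ and
contains $SW$. As $\ker S=\cA$, this proves (1).

In case (2), $S_-\e^{-i\Theta}$ is injective on $W$ by \eqref{diag}. The image of
$\cA$ therefore has codimension exactly $\fl\kappa$ in $\ran S_-$, and $W/\cA$
injects into the quotient.
\end{proof}

\subsection{Lower bounds for the spectral shift}

\begin{prop}\label{lower}
Let $\lambda\in(b,3b)$ and let $k\geq0$ be an integer. Suppose that there is a
real $h\in C(\Gamma)$ with $\kappa(h)>k$ such that
\begin{equation}\label{hyp}
\fj_h[v]\geq0\qquad\text{for all } v\in H^1_A(\Omega)\text{ with }\fp[v]\leq0 .
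\end{equation}
Then $\xi(\lambda)\geq k$.
\end{prop}

\begin{proof}
Subtracting a nonnegative constant from $h$, we may assume $k<\kappa<k+1$. For
$u\in\ran E_\lambda$ we have $D_+u\in H^1_A(\Omega)$ and
$$\fp[D_+u]=\langle(H-b)u,(H-\lambda)u\rangle\leq0 .$$
Hence $\fj_h\geq0$ on $W:=\{D_+u|_\Gamma:u\in\ran E_\lambda\}$. By Lemma
\ref{index}, the continuous functionals $\ell$ on $H^{1/2}(\Gamma)$ that vanish
on $\cA+W$ form a space of dimension at least $k$. We construct an injective
antilinear map from this space to $\cN(\lambda)$.

The operator $D_-:H^1(K)\to L^2(K)$ is onto, as the Cauchy transform shows. Since
$\ell$ vanishes on $\cA$, there is a unique $f_K\in L^2(K)$ with
$$\ell(v|_\Gamma)=\langle D_-v,f_K\rangle_{L^2(K)},\qquad v\in H^1(K).$$
Clearly $f_K$ determines $\ell$. Next, $H-b$ is invertible on the range of
$1-E_\lambda$ in $L^2(\Omega)$, and $\ell$ vanishes on $W$. So there is a unique
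$f_\Omega\in L^2(\Omega)$ with $E_\lambda f_\Omega=0$ and
\begin{equation}\label{fOmega}
\ell(D_+u|_\Gamma)=\langle(H-b)u,f_\Omega\rangle,\qquad u\in\Dom H .
\end{equation}

Taking $u\in C_c^\infty(\Omega)$ gives $(L-b)f_\Omega=0$. By Caccioppoli's
inequality, $D_+f_\Omega$ is square integrable near infinity. It is annihilated
by $D_-$, so it equals $\e^{b|z|^2/4}\bar g$ with $g$ holomorphic in $\Omega$.
Square integrability forces all Laurent coefficients of $g$ at infinity to
vanish. Thus $D_+f_\Omega=0$ in the connected set $\Omega$.

Consider the continuous functional
$$v\mapsto\ell(v|_\Gamma)+\langle D_-v,f_\Omega\rangle,\qquad v\in H^1_A(\Omega).$$
It vanishes on $H^1_{A,0}(\Omega)$ by the last paragraph, so it depends only on
$v|_\Gamma$. By \eqref{fOmega} it vanishes on $D_+\Dom H$. The traces
$D_+u|_\Gamma=N\partial_Nu$, $u\in\Dom H$, include all smooth functions. Hence
the functional is zero.

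Let $f$ equal $f_K$ on $K$ and $f_\Omega$ on $\Omega$. We have shown that
$\langle D_-v,f\rangle=0$ for all $v\in H^1_A(\R^2)$. Therefore $f\in\cL$, and so
$f\in\cN(\lambda)$.
\end{proof}

\subsection{The second Landau level and Theorem \ref{flux}}\label{fluxsec}

\begin{proof}[Proof of Theorem \ref{flux}]
Fix $\lambda\in(b,3b)$. If $\fp[v]\leq0$, then $\fq[v]$ dominates a positive
multiple of $\|v\|^2_{H^1_A}$, and $2\fj[v]\geq\fq[v]$. By the trace theorem,
\eqref{hyp} holds with a small positive constant $h$. Proposition \ref{lower}
gives $\xi(\lambda)\geq\fl\Phi$.

We turn to the upper bound. By Lemma \ref{count} there is a $\lambda_0<3b$ such
that $\cN(\lambda)=\cN(\lambda_0)=:\cN$ for $\lambda_0\leq\lambda<3b$, and $H$
has no spectrum in $(\lambda_0,3b)$. Put $E:=E_{\lambda_0}$ and
$$W_0:=\{w\in C^\infty(\Gamma):\ -2iD_Tw=Nf|_\Gamma\text{ for some }f\in\cN\}.$$
The operator $-iD_T$ has index zero and $f\mapsto f|_\Gamma$ is injective on
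$\cL$. Hence $\dim W_0\geq\dim\cN$.

We claim that $\fj\leq0$ on $W_0$. Take $w$ and $f$ as in the definition, and an
interior point $z_0$ of $K$. Laurent polynomials in $z-z_0$ are dense in
$C(\Gamma)$ by Walsh's theorem. They are also dense in $C^2(\Gamma)$: approximate
the second $z$-derivative and integrate twice, after dropping the terms
$(z-z_0)^{-1}$ and $(z-z_0)^{-2}$, whose coefficients tend to zero. So there are
Laurent polynomials $R_k$ such that $v_k:=R_k\e^{-b|z|^2/4}$ tends to $w$ in
$C^2(\Gamma)$.

Put $u_k:=D_-v_k\in H^1_A(\Omega)$. Since $D_+v_k=0$, we have $D_+u_k=-2bv_k$ and
$(L-3b)u_k=0$. By \eqref{frame},
$$u_k|_\Gamma=-2i\bar ND_Tv_k\to f|_\Gamma\qquad\text{in }C^1(\Gamma).$$
We can thus write $u_k=f+e_k+h_k$ in $\Omega$, where $e_k\to0$ in $H^1_A(\Omega)$
and $h_k\in H^1_{A,0}(\Omega)$.

Consider the form $\fr[u]:=\|D_+u\|^2-2b\|u\|^2$ on $H^1_A(\Omega)$. On
$H^1_{A,0}(\Omega)$ it is the form of $H-3b$, and $u_k$ is $\fr$-orthogonal to
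that subspace. Moreover $\fr[u_k]=4b\,\fj[v_k]$ by \eqref{green}. It follows that
\begin{equation}\label{ridentity}
4b\,\fj[v_k]=\fr[f+e_k]-\fr[h_k].
\end{equation}
Since $D_+f=0$ and $Ef=0$, the function $f$ is $\fr$-orthogonal to $\ran E$.
Hence $\fr[Eh_k]=\fr(h_k,Eh_k)=-\fr(e_k,Eh_k)$, and
$$(3b-\lambda_0)\|Eh_k\|^2\leq-\fr[Eh_k]\leq C\|e_k\|_{H^1_A}\|Eh_k\| .$$
Thus $\fr[Eh_k]\to0$. Also $\fr[h_k]\geq\fr[Eh_k]$, because $H\geq3b$ on the
range of $1-E$. Passing to the limit in \eqref{ridentity} we get
$4b\,\fj[w]\leq-2b\|f\|^2_{L^2(\Omega)}\leq0$, as claimed.

By \eqref{green} on $K$, the form $\fj$ is negative definite on $\cA$. If
$D_-a=0$ in $K$, then $f\bar a$ is holomorphic there, and so
$$\fj(w,a)=\frac1{2i}\oint_\Gamma f\bar a\,\rd z=0 .$$
Therefore $W_0\cap\cA=0$ and $\fj\leq0$ on $\cA+W_0$. Lemma \ref{index} with
$h=0$ gives $\dim\cN\leq\dim W_0\leq\fl\Phi$. The formula for $\xi(\lambda)$ now
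follows from Lemma \ref{count}.
\end{proof}

\section{Comparison with the disc}

In this section we find the potential $h$ that Proposition \ref{lower} requires
when $\lambda$ is an eigenvalue of the disc.

\subsection{Calculations on the disc}\label{discsec}

Put $s:=b|z|^2/2$, so that $B=\{s\leq\Phi\}$. On functions of angular momentum
$m\in\Z$, the operator $L$ on the plane has the simple eigenvalues
$b(2k+1+|m|-m)$, $k\geq0$. The obstacle $B$ raises each of them strictly. So only
the first eigenvalue $\nu_m=\nu_m(\Phi)>b$ of a mode $m\geq0$ can lie in
$(b,3b)$. It increases strictly with $\Phi$. The solution
$z^m(m+1-s)\e^{-s/2}$ of $(L-3b)u=0$ shows that $\nu_m(m+1)=3b$. Hence the lowest
cluster of $B$ consists of the numbers $\nu_m$ with $m\geq\fl\Phi$.

Fix such an $m$ and write $\nu_m=b+2b\alpha$. The eigenfunction is
$z^m\e^{-s/2}F(s)$, where $F(s):=U(-\alpha,m+1,s)$ satisfies
$$sF''+(m+1-s)F'+\alpha F=0,\qquad F(\Phi)=0 .$$
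We recall from \cite[Chapter 13]{AS} that
$\partial_sU(a,c,s)=-aU(a+1,c+1,s)$, that $U(a,c,s)>0$ for $a,s>0$, and that
$U(a,c,s)\sim s^{-a}$ as $s\to\infty$. In particular $F'>0>F''$. Define
$$p_*:=\frac{2\alpha F}{F'},\qquad q_*:=-\frac{2sF''}{F'} .$$
Both functions are positive for $s>\Phi$, and $q_*$ is bounded on
$[\Phi,\infty)$. Kummer's equation says that $q_*-p_*=2(m+1-s)$. Differentiating
$p_*$, we obtain
\begin{equation}\label{ode}
\begin{aligned}
p_*'&=2\alpha+\frac{p_*q_*}{2s},&\qquad p_*(\Phi)&=0,\\
q_*'&=2\alpha-2+\frac{p_*q_*}{2s},&\qquad q_*(\Phi)&=2(m+1-\Phi).
\end{aligned}
\end{equation}
The next lemma says that no other subsolution starting below this solution can
keep its second component positive. We write $p_+:=\max(p,0)$.

\begin{lem}\label{compare}
Let $s_0\geq\Phi$. Let $p,q$ be locally absolutely continuous on $[s_0,\infty)$,
with $q>0$ and
\begin{equation}\label{sub}
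p'\leq2\alpha+\frac{p_+q}{2s},\qquad q'\leq2\alpha-2+\frac{p_+q}{2s}
\qquad\text{a.e.}
\end{equation}
If $p(s_0)\leq p_*(s_0)$ and $q(s_0)\leq q_*(s_0)$, then $p=p_*$ and $q=q_*$.
\end{lem}

\begin{proof}
We use the identity $p_*q_*-p_+q=p_*(q_*-q)+(p_*-p_+)q$. It shows that
$\delta:=(p-p_*)_++(q-q_*)_+$ satisfies $\delta'\leq C\delta$ on bounded
intervals. By Gr\"onwall's lemma, $p\leq p_*$ and $q\leq q_*$.

The function $d:=q_*-q\geq0$ then satisfies
\begin{equation}\label{dineq}
d'\geq\frac{p_*d}{2s}+\frac{(p_*-p_+)q}{2s}\geq\frac{p_*d}{2s}.
\end{equation}
Together with \eqref{ode} this gives
$$\Big(\frac d{q_*}\Big)'\geq\frac{2(1-\alpha)}{q_*}\cdot\frac d{q_*}.$$
Since $q_*$ is bounded, $d/q_*$ grows exponentially unless it vanishes
identically. But $d/q_*<1$, so $d=0$. Now \eqref{dineq} gives $p_+=p_*$, and
hence $p=p_*$.
\end{proof}

As a first application, $\nu_m$ decreases strictly in $m\geq\fl\Phi$. Indeed,
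suppose $\fl\Phi\leq m'<m$ and $\nu_{m'}\leq\nu_m$. The pair $(p_*,q_*)$
belonging to $m'$ then satisfies \eqref{sub} with the $\alpha$ belonging to $m$.
It starts at $(0,2(m'+1-\Phi))$, which contradicts Lemma \ref{compare}. We
conclude that
\begin{equation}\label{disclist}
\lambda_j(B)=\nu_{\fl\Phi+j-1},\qquad j\geq1 .
\end{equation}
This is the description of $\lambda_j(B)$ stated in Theorem \ref{main}.

\subsection{Symmetrization of vector valued solutions}

For the rest of this section, $m\geq\fl\Phi$ is fixed and $\lambda=\nu_m$. Put
$$\cS:=\{v\in H^1_A(\Omega):\ (L-\lambda+2b)v=0\},$$
a closed subspace of $H^1_A(\Omega)$. We view a sequence
$v=(v_i)\in\ell^2(\cS)$ as a function on $\Omega$ with values in $\ell^2$. Thus
$|v|^2=\sum_i|v_i|^2$, $\fp[v]=\sum_i\fp[v_i]$, and so on.

\begin{prop}\label{symm}
Suppose that some $v\in\ell^2(\cS)$ satisfies
$$|v|=1\ \text{ a.e. on }\Gamma,\qquad \fp[v]\leq0,\qquad
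\fq[v]\leq4\pi(m+1-\Phi).$$
Then $K$ is a disc.
\end{prop}

\begin{proof}
\emph{Step 1. Preliminaries.}
Put $r:=|v|$. By analytic elliptic regularity, each point of $\Omega$ has a
complex neighborhood to which every $v_i$ extends holomorphically, with a bound
$C\|v_i\|_{L^2}$. So $r^2$ is real analytic in $\Omega$. It is integrable and not
identically zero, hence nonconstant. Its critical set and all its level sets
therefore have measure zero. By the diamagnetic inequality $r\in H^1(\Omega)$.
Its trace is $1$, so its extension by $1$ to $K$ belongs to $H^1(\R^2)$.

Where $r>0$ and $\nabla r\neq0$, put $N:=-\nabla r/|\nabla r|$, $T:=iN$ and
$j_T:=\mathrm{Im}\langle D_Tv,v\rangle_{\ell^2}$. Then
\begin{equation}\label{realpart}
\mathrm{Re}\,\langle(D_N\pm iD_T)v,v\rangle_{\ell^2}=-r|\nabla r|\mp j_T .
\end{equation}
With \eqref{frame} this gives
\begin{equation}\label{pointwise}
r\,|D_\pm v|\geq\big|\,r|\nabla r|\pm j_T\big| .
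\end{equation}
Let $k$ be a bounded Lipschitz function on $[0,\infty)$ with $k(1)=0$ and
$tk'(t)$ bounded. Then $k(r)v_i\in H^1_{A,0}(\Omega)$. Apply \eqref{green} to
$v_i$ and $k(r)v_i$, sum over $i$ and take real parts. By \eqref{frame} and
\eqref{realpart}, the result is
\begin{equation}\label{weighted}
\int_\Omega k(r)\big(|D_+v|^2-|D_-v|^2+2br^2\big)
=-2\int_\Omega k'(r)|\nabla r|\,j_T .
\end{equation}

For $0<t\leq1$ put $K_t:=K\cup\{r>t\}$, $s(t):=b|K_t|/2\pi$ and
$$P(t):=\int_{\{r<t\}}\big(|D_-v|^2-2b\alpha r^2\big),\qquad
Q(t):=\int_{\{r<t\}}\big(|D_+v|^2+2b(1-\alpha)r^2\big).$$
Note that $Q(t)>0$. With $\Gamma_t:=\{x\in\Omega:r(x)=t\}$, put also
$$J(t):=\int_{\Gamma_t}|\nabla r|,\qquad
a(t):=\int_{\Gamma_t}\frac1{|\nabla r|},\qquad
I(t):=\int_{\Gamma_t}j_T .$$
By the coarea formula, $s,P,Q$ are locally absolutely continuous on $(0,1]$ and
$s'=-ba/2\pi$. The same formula, applied to the extension of $r$, shows that the
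length of $\Gamma_t$ is the perimeter of $K_t$ for almost every $t<1$. The
Cauchy-Schwarz and isoperimetric inequalities give
\begin{equation}\label{iso}
Ja\geq\mathrm{Per}(K_t)^2\geq4\pi|K_t|=\frac{8\pi^2s}b\qquad\text{a.e.}
\end{equation}
In particular $s'<0$ almost everywhere, and $s(t)\to\infty$ as $t\to0$. So $s$
has a locally absolutely continuous inverse on $[s_0,\infty)$, where
$s_0:=s(1)\geq\Phi$. We regard
$$p:=\frac{P(t)}{2\pi t^2},\qquad q:=\frac{Q(t)}{2\pi t^2}$$
as functions of $s$, and verify the hypotheses of Lemma \ref{compare}.

\emph{Step 2. The initial values.}
The set $\Omega_+:=\{r>1\}$ need not be empty; its area is $2\pi(s_0-\Phi)/b$.
Take $k(t)=(1-t^{-2})_+$ in \eqref{weighted}. By \eqref{pointwise},
$$-4r|\nabla r|\,j_T\leq(r|\nabla r|-j_T)^2\leq r^2|D_-v|^2 ,$$
so the right hand side of \eqref{weighted} is at most
$\int_{\Omega_+}r^{-2}|D_-v|^2$. Dropping the term with $|D_+v|^2$, we obtain
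$$\int_{\Omega_+}|D_-v|^2\geq2b\int_{\Omega_+}(r^2-1).$$
Hence $\Omega_+$ contributes at least $-2b\alpha|\Omega_+|$ to $\fp[v]$. It
clearly contributes at least $2b(1-\alpha)|\Omega_+|$ to $\fq[v]$. The
assumptions on $v$ and \eqref{ode} now give
\begin{equation}\label{initial}
\begin{aligned}
p(s_0)&\leq2\alpha(s_0-\Phi)\leq p_*(s_0),\\
q(s_0)&\leq2(m+1-\Phi)-2(1-\alpha)(s_0-\Phi)\leq q_*(s_0).
\end{aligned}
\end{equation}
In each line, the second inequality is strict if $s_0>\Phi$.

\emph{Step 3. The differential inequalities.}
In \eqref{weighted} take $k$ vanishing on $[1,\infty)$, with $k'$ an arbitrary
real function in $C_c^\infty(0,1)$. Since $P(t),Q(t)\to0$ as $t\to0$, integration
by parts gives $\int k'(Q-P)\,\rd t=2\int k'I\,\rd t$. Thus $2I=Q-P$ almost
everywhere. By the Cauchy-Schwarz inequality and \eqref{pointwise},
$$\int_{\Gamma_t}\frac{|D_\pm v|^2}{|\nabla r|}
\geq\frac1J\Big(\int_{\Gamma_t}|D_\pm v|\Big)^2\geq\frac{(tJ\pm I)^2}{t^2J}.$$
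Consequently,
\begin{align*}
\frac{\rd}{\rd t}\frac P{t^2}&\geq\frac{(tJ-I)^2-2tJP}{t^4J}-2b\alpha a,\\
\frac{\rd}{\rd t}\frac Q{t^2}&\geq\frac{(tJ+I)^2-2tJQ}{t^4J}+2b(1-\alpha)a .
\end{align*}
Because $2I=Q-P$, both numerators equal $(tJ-\frac12(P+Q))^2-PQ$, which is at
least $-PQ$. Dividing by $2\pi s'=-ba<0$ we find
\begin{equation}\label{diffineq}
\frac{\rd p}{\rd s}\leq2\alpha+\frac{4\pi^2pq}{bJa},\qquad
\frac{\rd q}{\rd s}\leq2\alpha-2+\frac{4\pi^2pq}{bJa}.
\end{equation}
In view of \eqref{iso}, this implies \eqref{sub}.

\emph{Step 4. Rigidity.}
Lemma \ref{compare} gives $p=p_*$ and $q=q_*$. By \eqref{initial}, $s_0=\Phi$,
and so $|K_t\setminus K|\to0$ as $t\to1$. Since $p_*q_*>0$ for $s>\Phi$,
comparing \eqref{diffineq} with \eqref{ode} shows that equality holds throughout
\eqref{iso} for almost every $t$. For these $t$, the set $K_t$ is a disc up to a
null set. Hence $K$ is a disc.
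\end{proof}

\subsection{The boundary potential and Theorem \ref{main}}\label{mainsec}

\begin{prop}\label{potential}
If $K$ is not a disc, there is a real $h\in C(\Gamma)$ with $\kappa(h)>m+1$ for
which \eqref{hyp} holds at $\lambda=\nu_m$.
\end{prop}

\begin{proof}
In the real Hilbert space $H^{-1}(\Gamma;\R)\times\R^2$, consider
$$\cC:=\big\{(|v|^2|_\Gamma,\,x,\,y):\ v\in\ell^2(\cS),\ x\geq\fp[v],\
y\geq\fq[v]\big\}.$$
This is a convex cone, since two sequences can be interlaced. We show that it is
closed.

Take a convergent sequence in $\cC$, coming from $v^{(n)}\in\ell^2(\cS)$. By the
definition of $\fq$ and by \eqref{pq}, $v^{(n)}$ is bounded in $\ell^2(\cS)$. So
the positive operators
$$\rho_n:=\sum_i\langle\,\cdot\,,v_i^{(n)}\rangle_{H^1_A}\,v_i^{(n)}$$
on $\cS$ have bounded trace. The trace class is the dual of the compact
operators, so a subsequence converges weak-$*$ to a positive trace class operator
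$\rho$. By the spectral theorem, $\rho$ comes in the same way from some
$v\in\ell^2(\cS)$.

If a bounded Hermitian form on $\cS$ is given by the operator $M$, its value on
$v$ is $\tr(M\rho)$. This expression is weak-$*$ continuous in $\rho$ when $M$ is
compact. It is lower semicontinuous on positive $\rho$ when $M\geq0$, because $M$
is then an increasing limit of finite rank operators. The forms
$\int_\Gamma g|v|^2$ with $g\in H^1(\Gamma)$ are compact, and $\fq\geq0$. To
treat $\fp$, take $\chi$ and $B'$ as in the proof of Lemma \ref{count}, with
$0\leq\chi\leq1$. Applying \eqref{gap} to $\chi w$ gives
$$\sqrt{2b}\,\|w\|\leq\|D_-w\|+C\|w\|_{L^2(\Omega\cap B')},\qquad
w\in H^1_A(\Omega).$$
As $\alpha<1$, it follows that $\fp$ is the sum of a nonnegative form and a
compact form. Therefore $|v^{(n)}|^2\to|v|^2$ weakly on $\Gamma$, while
$\fp[v]\leq\liminf\fp[v^{(n)}]$ and $\fq[v]\leq\liminf\fq[v^{(n)}]$. So $\cC$ is
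closed.

By Proposition \ref{symm}, the point $(1,0,4\pi(m+1-\Phi))$ is not in $\cC$. The
Hahn-Banach theorem provides a real $g\in H^1(\Gamma)\subseteq C(\Gamma)$ and
real $c_1,c_2$ such that the functional
$(\sigma,x,y)\mapsto c_1x+c_2y-\int_\Gamma g\sigma$ is nonnegative on $\cC$ and
negative at that point. Since $x$ and $y$ can be increased within $\cC$, we have
$c_1,c_2\geq0$. Thus
\begin{equation}\label{separate}
c_1\fp[v]+c_2\fq[v]\geq\int_\Gamma g|v|^2\quad(v\in\cS),\qquad
\int_\Gamma g>4\pi c_2(m+1-\Phi).
\end{equation}
As $\fq\geq0$, we may increase $c_2$ slightly and assume $c_2>0$.

Since $\lambda-2b<b$, we have $H^1_A(\Omega)=\cS\oplus H^1_{A,0}(\Omega)$. By
\eqref{pq}, this decomposition is orthogonal for both $\fp$ and $\fq$, and both
forms are nonnegative on the second summand. So \eqref{separate} holds for all
$v\in H^1_A(\Omega)$.

If $\fp[v]\leq0$, then $\fq[v]\leq2\fj[v]$, and \eqref{separate} gives
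$2c_2\,\fj[v]\geq\int_\Gamma g|v|^2$. The function $h:=g/2c_2$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $j\geq1$, put $m:=\fl\Phi+j-1$. Then $\lambda_j(B)=\nu_m$ by
\eqref{disclist}. Propositions \ref{potential} and \ref{lower} give
$\xi_K(\nu_m)\geq m+1=\fl\Phi+j$. By Theorem \ref{flux}, at least $j$ eigenvalues
of $H_K$ lie in the open interval $(\nu_m,3b)$. That is,
$\lambda_j(K)>\lambda_j(B)$.
\end{proof}

\section{Rough obstacles and spectral flow}\label{lastsec}

Both corollaries follow by viewing $\xi$ as a relative index. If $P$ and $Q$ are
orthogonal projections with compact difference, $\ind(P,Q)$ denotes the index of
$Q:\ran P\to\ran Q$. It is locally constant in the norm topology and satisfies
$\ind(P,R)=\ind(P,Q)+\ind(Q,R)$, see \cite{ASS}.

For any compact $K$, the operator $L^{-1}-H_K^{-1}\oplus0$ is compact \cite{PR}.
The corresponding statement holds for the resolvents of Robin realizations
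\cite{KP,GKP}. So the spectral projections of all these operators for
$(-\infty,\lambda]$, $b<\lambda<3b$, differ from $\Pi$ by compact operators. The
proof of Lemma \ref{count} shows that
$$\xi_K(\lambda)=\ind(\Pi,E_\lambda).$$
We also use that a decreasing family of nonnegative compact operators which
tends strongly to zero does so in norm.

\subsection{Approximation of the obstacle}

\begin{proof}[Proof of Corollary \ref{rough}]
The level curves of the Riemann map of $\Omega\cup\{\infty\}$ bound smooth
obstacles $K_n$ that decrease to $K$. Their fluxes $\Phi_n$ decrease to $\Phi$,
so we may assume $\fl{\Phi_n}=\fl\Phi$. Let $E^n_\lambda$ be the spectral
projections of $H_{K_n}$.

Every $u\in\ran E^n_\lambda$ lies in $H^1_{A,0}(\Omega)$ and satisfies
$\|Du\|^2\leq\lambda\|u\|^2$. Hence $E_\lambda$ is injective on
$\ran E^n_\lambda$, and
$$\xi_K(\lambda)=\xi_{K_n}(\lambda)+\ind(E^n_\lambda,E_\lambda)
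\leq\xi_{K_n}(\lambda).$$
By Theorem \ref{flux}, $\xi_K\leq\fl\Phi$ near $3b$.

By monotone convergence of forms, $H_{K_n}^{-1}\oplus0$ increases strongly to
$H_K^{-1}\oplus0$, and therefore converges in norm. Let $\lambda$ be a point of
$(b,\lambda_j(B))$ outside the spectrum of $H_K$. Then
$\xi_K(\lambda)=\xi_{K_n}(\lambda)$ for large $n$. Since $\nu_m$ increases with
the flux, Theorems \ref{main} and \ref{flux} give
$\xi_{K_n}(\lambda)\geq\fl\Phi+j$. By Lemma \ref{count}, $H_K$ has at least $j$
eigenvalues in $(\lambda,3b)$. Now let $\lambda$ tend to $\lambda_j(B)$.
\end{proof}

\subsection{From Robin to Dirichlet conditions}

\begin{proof}[Proof of Corollary \ref{flow}]
Let $E^\tau$ be the spectral projection of $L_\tau$ for $(-\infty,\lambda]$. The
path $t\mapsto L_{\tau+t}$ is norm resolvent continuous \cite{GS}. Divide
$[0,\gamma]$ into intervals on each of which some $\lambda'\in(\lambda,3b)$ stays
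outside the spectrum. On such an interval, the spectral projection below
$\lambda'$ has constant index relative to $\Pi$. The spectral flow there is the
change in the number of eigenvalues between $\lambda$ and $\lambda'$, see
\cite{BLP}. Summing over the intervals, we get
$$\mathrm{sf}(L_{\tau+t}-\lambda)_{t\in[0,\gamma]}
=\ind(\Pi,E^{\tau+\gamma})-\ind(\Pi,E^\tau)$$
whenever $\lambda$ is not an eigenvalue at either end point.

As $\gamma\to\infty$, the resolvent of $L_{\tau+\gamma}$ at a fixed point below
the spectrum of $L_\tau$ decreases strongly, hence in norm, to that of $H$. For
large $\gamma$ the first term on the right is therefore $\xi_K(\lambda)$. By
Theorems \ref{main} and \ref{flux}, it remains to show that
$$\ind(\Pi,E^\tau)\leq k:=\lceil\kappa(\tau)\rceil .$$

Take $\varphi$ and $\Theta$ as in Subsection \ref{indexsec} with $h=\tau$, and
view $\Theta$ as a smooth function on $\Gamma$. The Cauchy integral gives
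$i\Theta=G_K+G_\Omega$ on $\Gamma$. Here $G_K$ and $G_\Omega$ are holomorphic
inside and outside $\Gamma$ respectively, both are smooth up to $\Gamma$, and
$G_\Omega(\infty)=0$.

Let $f\in\cL$ vanish to order at least $k$ at $\varphi^{-1}(0)$, and put
$u:=\e^{G_\Omega}f\in H^1_A(\Omega)$. On $\Gamma$ we have
$u=\e^{i\Theta}\e^{-G_K}f$. In the coordinates of Subsection \ref{indexsec}, the
function $\e^{-G_K}f$ contains only frequencies $\geq k$. So $\fj_\tau[u]\geq0$
by \eqref{diag}. Since $D_+u=0$, the identity \eqref{green} yields
$$\|Du\|^2+\int_\Gamma\tau|u|^2=b\|u\|^2-\fj_\tau[u]\leq b\|u\|^2 .$$
Hence $E^\tau u\neq0$ unless $f=0$.

The operator $\cL\to\ran E^\tau$, $f\mapsto E^\tau(\e^{G_\Omega}f)$, is thus
injective on a subspace of codimension $k$. It differs from $E^\tau|_{\cL}$ by a
compact operator, because $\e^{G_\Omega}\to1$ at infinity. Its index is therefore
$\ind(\Pi,E^\tau)$, and this is at most $k$.
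\end{proof}

\begin{remark}
The proof shows that the flow through a fixed point of the gap stabilizes as
$\gamma\to+\infty$. The unbounded Weyl-type growth stated for this limit in the
preprint \cite{GS} therefore cannot hold with this sign of the Robin term. Only
the continuity theorem of \cite{GS} is used here.
\end{remark}

\end{document}
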